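# Homogenization of a singular random PDE in dimension two and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a divergence form parabolic equation on $\mathbb R^d$, $d\ge2$, with a large random potential. The diffusion matrix is random, merely measurable, and may be correlated with the potential. In every dimension we find a necessary and sufficient condition on the size of the potential for the solutions to be tight after a constant is subtracted from it, and we identify the limit. In dimensions two and three, the limit at the critical size is the continuum parabolic Anderson model with the homogenized diffusion matrix. In dimension four and higher the threshold is logarithmic and the limit is deterministic.

## 1. Introduction

We study the behaviour, as $\varepsilon\to0$, of the solution of

$$\partial_tu^\varepsilon=\nabla\cdot\Big(a\Big(\frac x\varepsilon\Big)\nabla u^\varepsilon\Big)+\Big(\frac{\lambda_\varepsilon}{\varepsilon^2}\,c\Big(\frac x\varepsilon\Big)-C_\varepsilon\Big)u^\varepsilon,\qquad u^\varepsilon(0,\cdot)=g, \tag{1.1}$$

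on $\mathbb R_+\times\mathbb R^d$. Here $(a,c)$ is a stationary random field, $c$ has mean zero, and $\lambda_\varepsilon>0$ and $C_\varepsilon$ are deterministic.

For $d=1$, Iftimie, Pardoux and Piatnitski [19] showed that the choice $\lambda_\varepsilon=\varepsilon^{3/2}$, $C_\varepsilon=0$ leads to a random limit, namely the heat equation with the homogenized coefficient and a white noise potential. They pointed out that the right size of the potential should depend on the dimension. Their proof relies on explicit correctors and local times, and the extensions to time-dependent potentials [17, 26] are also one-dimensional.

For $d\ge2$ and constant $a$, Bal [2] proved short time homogenization for Gaussian potentials of a size that needs no renormalization, which is $\lambda_\varepsilon=\varepsilon$ when $d\ge3$. Gu and Bal [14] treated imaginary potentials of that size. Hairer and Labbé [15, 16] constructed the heat equation with white noise potential, or parabolic Anderson model, on $\mathbb R^2$ and $\mathbb R^3$. Invariance principles for it with constant coefficients are proved in [8, 23] for $d=2$, and general tools for non-Gaussian noise are given in [4].

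Homogenization of singular equations has been carried out for periodic coefficients by Chen, Fehrman and Xu [6], Chen and Xu [7], and Hairer and Singh [18]. Clozeau and Singh [9] treat, for $d=2$, a regular coefficient which is correlated with the noise but does not oscillate, as a preliminary step towards stochastic homogenization.

The main result of this paper (Theorem 2.2) determines the admissible size of the potential, and the limit, in all dimensions. Set

$$\lambda^*_\varepsilon=\begin{cases}\varepsilon^{2-d/2},&d=2,3,\\ |\log\varepsilon|^{-1},&d=4,\\ |\log\varepsilon|^{-2/d},&d\ge5.\end{cases} \tag{1.2}$$

For a nondegenerate potential, constants $C_\varepsilon$ making $u^\varepsilon$ tight in $C(\mathbb R_+\times\mathbb R^d)$ exist if and only if $\lambda_\varepsilon=O(\lambda_\varepsilon^*)$ when $d\le3$, and if and only if $\lambda_\varepsilon=o(\lambda^*_\varepsilon)$ when $d\ge4$. The limit is the parabolic Anderson model in the first case and the homogenized heat equation in the second. No smoothness, small contrast or independence of $a$ from $c$ is assumed. To our knowledge the convergence is new for every $d\ge2$ when $a$ is random, and the thresholds for $d\ge4$ are new even when $a$ is constant.

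The scale $|\log\varepsilon|^{-2/d}$ appears in the work of Merkl and Wüthrich [25] on principal eigenvalues in scaled Poissonian potentials. For $d=4$, constant $a$ and Gaussian $c$, Gabriel and Rosati [11] and Deng and Shen [10] study the Green function, tested against smooth functions, at the larger coupling $|\log\varepsilon|^{-1/2}$. Our thresholds concern locally uniform convergence, which is the topology of [19].

The values (1.2) can be guessed as follows. To first order, the potential multiplies the solution by $\exp(\lambda_\varepsilon(-\Delta)^{-1}c)$, and the oscillation of $(-\Delta)^{-1}c$ over a box of side $1/\varepsilon$ is of order $1/\lambda_\varepsilon^*$. This is the central limit theorem for $d\le3$, and the maximum of a log-correlated field for $d=4$. For $d\ge5$ it comes from rare cubes of volume $|\log\varepsilon|$ on which $c$ is biased.

Turning this into an expansion would require terms up to order four when $d=3$, and up to an unbounded order when $d\ge4$. We use instead a single nonlinear corrector $Y$, the solution of

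$$\nabla\cdot a\nabla Y+\nabla Y\cdot a\nabla Y+\lambda c-K=B(Y).$$

The function $B$ has a small slope near $0$, and is steep enough further out to force $|Y|\le1$. The linearized equation is then a symmetric divergence form equation with a weight that is bounded above and below deterministically. The estimates of De Giorgi and Aronson therefore control the influence of each random variable on $Y$, and a concentration inequality controls $Y-EY$. The constant $K$ is chosen so that $EY=0$. Where $Y$ is small, conjugation by $e^Y$ turns (1.1) into an equation with bounded potential. The limit is identified by showing that the correctors of two different models have asymptotically the same response to resampling.

Several ingredients have antecedents. Exponential transformations are used for the Anderson model in [15, 24], and discounted correctors for viscous Hamilton–Jacobi equations in [29]. Penalization is the classical way of confining an SPDE [30]. Bounding correctors by resampling is the method of [13], and fixing means by counterterms while bounding fluctuations by a spectral gap inequality is the method of [21]. The tilting argument of Section 7 is in the spirit of [5].

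Section 2 contains the assumptions and the statement. The corrector is constructed in Section 3 and estimated in Section 4. Section 5 proves tightness and settles the case $d\ge4$. Section 6 identifies the limit for $d=2,3$, and Section 7 shows that the conditions on $\lambda_\varepsilon$ are necessary.

## 2. Set up and statement of the main result

Throughout, $d\ge2$ and $\varepsilon$ runs through a sequence tending to zero. We write $Q_s(x)=x+(-s,s)^d$, $Q_s=Q_s(0)$ and $|q|_a^2=q\cdot aq$. The mean of $f$ over $Q$ is $\langle f\rangle_Q$, and $\|\cdot\|_p$ is the norm of $L^p(P)$. Our hypotheses are these.

(A.1) $g$ is bounded and continuous.

(A.2) $a$ and $c$ are jointly measurable functions of $x$ and of an i.i.d. family $\omega=(\omega_z)_{z\in\mathbb Z^d}$ with values in a standard Borel space. They satisfy $(a,c)(x+z,\omega)=(a,c)(x,\omega_{\cdot+z})$ for $z\in\mathbb Z^d$. For some $r_0\ge1$, changing $\omega_z$ affects $(a,c)$ only in $U_z=Q_{r_0}(z)$.

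(A.3) $a$ is symmetric, $\Lambda^{-1}\le a\le\Lambda$, $|c|\le1$ and $Ec(x)=0$.

Assumption (A.2) is stronger than the mixing condition used in [19] for $d=1$. It covers random checkerboards and bounded local functions of a Poisson process or of white noise. It allows $c$ to be a function of $a$.

By $u^\varepsilon$ we mean the weak solution of (1.1) that is bounded on bounded time intervals. Let $\bar a$ be the homogenized matrix of $a$, and define $\bar c\ge0$ by

$$\bar c^{\,2}=\int_{[0,1]^d}\int_{\mathbb R^d}E[c(x)c(y)]\,dy\,dx .$$

Fix a smooth, even, compactly supported probability density $\varrho$, and let $\varrho_\delta=\delta^{-d}\varrho(\cdot/\delta)$. The next statement follows from the main theorems of [15] and [16] by a linear change of variables.

**Theorem 2.1.** *Let $d\in\{2,3\}$ and $\sigma\ge0$, and let $\xi$ be white noise on $\mathbb R^d$. There are constants $\hat C_\delta$ such that, for every $g$ satisfying (A.1), the solutions of*

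$$\partial_tu=\nabla\cdot\bar a\nabla u+(\sigma\varrho_\delta*\xi-\hat C_\delta)u,\qquad u(0,\cdot)=g, \tag{2.1}$$

*converge in probability as $\delta\to0$, locally uniformly on $(0,\infty)\times\mathbb R^d$, to a limit which attains the initial condition $g$ in the sense of distributions.*

This limit is the parabolic Anderson model with parameters $(\bar a,\sigma)$. For $\sigma=0$ we take $\hat C_\delta=0$. We can now state our result.

**Theorem 2.2.** *Assume (A.1)–(A.3), and let $\theta_\varepsilon=\lambda_\varepsilon/\lambda^*_\varepsilon$.*

(i) *Let $d\in\{2,3\}$. If $\theta_\varepsilon$ is bounded, there are constants $C_\varepsilon$, independent of $g$, for which $(u^\varepsilon)$ is tight in $C(\mathbb R_+\times\mathbb R^d)$. If $\theta_\varepsilon\to\theta<\infty$, they can be chosen so that $u^\varepsilon$ converges in law in this space to the parabolic Anderson model with parameters $(\bar a,\theta\bar c)$.*

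(ii) *Let $d\ge4$. If $\theta_\varepsilon\to0$, there are constants $C_\varepsilon$, independent of $g$, for which $u^\varepsilon$ converges in probability in $C(\mathbb R_+\times\mathbb R^d)$ to the solution of $\partial_tu=\nabla\cdot\bar a\nabla u$, $u(0,\cdot)=g$.*

(iii) *Conversely, suppose that $\bar c>0$, that $g\not\equiv0$, and that $(u^\varepsilon)$ is tight in $C(\mathbb R_+\times\mathbb R^d)$ for some constants $C_\varepsilon$. Then $\theta_\varepsilon$ is bounded if $d\le3$, and $\theta_\varepsilon\to0$ if $d\ge4$.*

In particular, a potential $\varepsilon^{-\nu}c(x/\varepsilon)$ with $\bar c>0$ is admissible exactly when $\nu\le d/2$ and $\nu<2$. The constants in (i) and (ii) are defined implicitly. The proof gives $C_\varepsilon=O(1+\lambda_\varepsilon^2\varepsilon^{-2})$, with an extra factor $|\log\varepsilon|$ when $d=2$.

Constants denoted by $C$, or implied by $\lesssim$ and $\asymp$, depend only on $d$, $\Lambda$, $r_0$ and, in Sections 4–6, on $\sup\theta_\varepsilon$. We shall use five classical facts. In them $\mathsf a$ is a measurable symmetric matrix field whose ellipticity constants depend only on $\Lambda$.

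**(F1)** [1, 28] If $e^{-2}\le w\le e^2$, then $w^{-1}\nabla\cdot(w\mathsf a\nabla)$ generates a diffusion $X$ whose heat kernel has two-sided Gaussian bounds, and $\mathbb P_x(\sup_{s\le t}|X_s-x|>r)\le Ce^{-r^2/Ct}$. Bounded solutions of the associated parabolic equation with bounded right-hand side satisfy uniform interior Hölder estimates.

**(F2)** [12, Chapter 8] There is $\alpha\in(0,1)$ such that, if $-\nabla\cdot\mathsf a\nabla v=f$ in $Q_{2s}$ and $r\le s$, then
$$\operatorname{osc}_{Q_r}v\lesssim(r/s)^\alpha\big(\sup|v|+s^2\sup|f|\big).$$
If $v\ge0$ and $-\nabla\cdot\mathsf a\nabla v\le f$ in $Q_{2s}$, then $\sup_{Q_s}v\lesssim\langle v\rangle_{Q_{2s}}+s^2\sup|f|$.

**(F3)** [22] The Green function of $-\nabla\cdot\mathsf a\nabla$ is comparable to that of the Laplacian. This holds on $\mathbb R^d$ for $d\ge3$, and on compact subsets of a cube with Dirichlet conditions.

**(F4)** [20, 27] Almost surely, $a(\cdot/\varepsilon)$ H-converges to $\bar a$. This means that, on every cube, solutions of the Dirichlet problems converge weakly in $H^1_0$. H-convergence is metrizable, and it is unaffected by changes on sets of vanishing measure. If $A_n$ H-converges to $A$ and $w_n\to w$ uniformly, with $w$ continuous and positive, then $w_nA_n$ H-converges to $wA$.

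**(F5)** [3, Theorem 2] Let $Z$ be a bounded function of $\omega$. Let $Z^z$ be its value when $\omega_z$ is replaced by an independent copy, and let $E'$ be the expectation over that copy. For $p\ge2$,
$$\|(Z-EZ)_+\|_p\lesssim\sqrt p\,\Big\|\Big(\sum_zE'(Z-Z^z)_+^2\Big)^{1/2}\Big\|_p .$$
The case of countably many variables follows from the finite one by martingale convergence.

## 3. A confined corrector

In this section we work in the microscopic variable. Fix $0<\lambda\le1$ and a length $\ell\ge1$, and put

$$B(y)=\ell^{-2}y+4\lambda\operatorname{sign}(y)\big(|y|-\tfrac12\big)_+,\qquad M=\ell^{-2}+4\lambda .$$

For a constant $K$ with $|K|\le\lambda$, we look for $Y\in H^1_{\rm loc}(\mathbb R^d)$ such that $|Y|\le1$ and

$$\nabla\cdot a\nabla Y+|\nabla Y|_a^2+\lambda c-K=B(Y). \tag{3.1}$$

Equivalently, $h=e^Y$ solves

$$-\nabla\cdot a\nabla h=\big(\lambda c-K-B(\log h)\big)h. \tag{3.2}$$

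Let $Y$ and $Y'$ be solutions for the data $(a,c,K)$ and $(a',c',K')$. Set $w=e^{Y+Y'}$ and $m=(B(Y')-B(Y))/(Y'-Y)$, with $m=\ell^{-2}$ where $Y'=Y$. Then $\ell^{-2}\le m\le M$. Define

$$\mathcal Lv=mwv-\nabla\cdot(wa'\nabla v).$$

Subtracting the two equations and multiplying by $w$, we obtain

$$\mathcal L(Y'-Y)=w\big[\lambda(c'-c)-(K'-K)\big]+\nabla\cdot\big(w(a'-a)\nabla Y\big)-w\,\nabla Y'\cdot(a'-a)\nabla Y. \tag{3.3}$$

**Lemma 3.1.** *Equation (3.1) has a unique solution. It is measurable and $\mathbb Z^d$-stationary, and it satisfies*

$$|Y|\le2\lambda\ell^2,\qquad\operatorname{osc}_{Q_s(x)}Y\lesssim(s^2M)^{\alpha/2},\qquad e_z:=\|\nabla Y\|_{L^2(U_z)}\lesssim M^{\alpha/2}. \tag{3.4}$$

*Moreover, $K\in[-\lambda,\lambda]$ can be chosen so that $E\int_{[0,1]^d}Y=0$.*

**Proof.** Let $b=B^{-1}(2\lambda)$, so that $b\le\min(1,2\lambda\ell^2)$. The constants $e^{-b}$ and $e^b$ are a subsolution and a supersolution of (3.2). Monotone iteration between them gives a measurable stationary solution. The right-hand side of (3.2) is $O(M)$, so (F2) at scale $M^{-1/2}$ and Caccioppoli's inequality give the last two bounds in (3.4).

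If $a'=a$ and $c'=c$, then (3.3) and the maximum principle give $|Y'-Y|\le\ell^2|K'-K|$. This proves uniqueness and continuity in $K$. Comparing in the same way with the solution $0$ for the data $(a,0,0)$, we get $Y\le0$ when $K=\lambda$, and $Y\ge0$ when $K=-\lambda$. The intermediate value theorem gives the last claim. $\square$

From now on $K$ is chosen as in Lemma 3.1. Thus $E\langle Y\rangle_{Q_\rho(x)}=0$ for every $x$ and every integer $\rho$.

By (F1), the Green function of $\mathcal L$ is at most $C\,\Gamma(|x-y|)$, where, for a suitable constant $C_0$,

$$\Gamma(s)=s^{2-d}e^{-s/C_0\ell}\quad(d\ge3),\qquad\Gamma(s)=\log(2+\ell/s)\,e^{-s/C_0\ell}\quad(d=2).$$

**Lemma 3.2.** *Let $Y'$ correspond to an environment that differs from $\omega$ only at $z$. Let $1\le\rho\le\ell$, $\rho_*=\min(\rho,M^{-1/2})$ and $|\phi|\le|Q_\rho|^{-1}\mathbf 1_{Q_\rho}$. Then $v=\mathcal L^{-1}\phi$ satisfies $|v|\lesssim\Gamma(|\cdot|+\rho)$, and*

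$$\int\phi\,(Y'-Y)=\lambda\int_{U_z}wv\,(c'-c)+O\big(\rho_*^{-\alpha}\,\Gamma(|z|+\rho)\,e_z\big). \tag{3.5}$$

**Proof.** The bound on $v$ follows from the bound on the Green function. On $Q_{2\rho_*}(z)\cup Q_{2r_0}(z)$ we have $-\nabla\cdot(wa'\nabla v)=\phi-mwv$ and $\rho_*^2|\phi-mwv|\lesssim\Gamma(|z|+\rho)$. By (F2) and Caccioppoli's inequality,

$$\|\nabla v\|_{L^2(U_z)}\lesssim\rho_*^{-\alpha}\,\Gamma(|z|+\rho).$$

By (3.4), also $\|\nabla Y'\|_{L^2(U_z)}\lesssim\rho_*^{-\alpha}$. Now test (3.3) against $v$, which decays exponentially, and note that $a'-a$ is supported in $U_z$. $\square$

To use (3.5) we must control $e_z$ on average. For $s\ge1$, set

$$N_s=s^{-d/2}\sup\Big\{\int c\varphi:\ \varphi\in H^1_0(Q_{3s}),\ \|\nabla\varphi\|_{L^2}\le1\Big\}.$$

Let $L_s=1$ if $d\ge3$, and $L_s=\sqrt{\log(2+s)}$ if $d=2$.

**Lemma 3.3.** *We have $N_s\lesssim s$, and $\|N_s\|_p\lesssim L_s+\sqrt p\,s^{1-d/2}$ for $p\ge2$.*

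**Proof.** The first bound is Poincaré's inequality. If $G$ is the Dirichlet Green function of the Laplacian in $Q_{3s}$, then
$$EN_s^2=s^{-d}\iint G(x,y)\,E[c(x)c(y)]\,dx\,dy\lesssim L_s^2,$$
because the covariance has finite range. If $\varphi$ is the maximizer for $\omega$, then $(N_s-N_s^z)_+\le2s^{-d/2}\int_{U_z}|\varphi|$. The sum of the squares of these quantities is at most $Cs^{-d}\|\varphi\|^2_{L^2}\lesssim s^{2-d}$. Apply (F5). $\square$

We record the next computation in a general form, since it is needed again in Section 7. Let $\lambda>0$ and $K\in\mathbb R$ be arbitrary. Suppose that $|Y|\le1$ and that
$$W=\nabla\cdot a\nabla Y+|\nabla Y|_a^2+\lambda c-K$$
is bounded. For a Lipschitz function $\psi$ and a bounded, compactly supported $\zeta\in H^1$,

$$\int\zeta\,(\psi'-\psi)(Y)\,|\nabla Y|_a^2+\int\zeta\,\psi(Y)(W+K)=\lambda\int c\,\zeta\,\psi(Y)-\int\psi(Y)\,\nabla\zeta\cdot a\nabla Y. \tag{3.6}$$

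Suppose that $|\psi|+|\psi'|\lesssim\psi'-\psi$ on $[-1,1]$. Take $\zeta=\chi^2$, where $\chi$ is a cutoff function equal to $1$ on $Q_{2s}$ and supported in $Q_{3s}$. We may bound the term containing $c$ either trivially or by means of $N_s$. Young's inequality then gives

$$\frac12\int\chi^2(\psi'-\psi)(Y)\,|\nabla Y|^2_a+\int\chi^2\psi(Y)(W+K)\le Cs^d\big(s^{-2}+\min(\lambda,\lambda^2N_s^2)\big). \tag{3.7}$$

**Lemma 3.4.** *For the corrector, and for every $s\ge1$,*

$$\mathcal E_s:=\langle|\nabla Y|^2\rangle_{Q_{2s}}\lesssim s^{-2}+|K|+\lambda^2N_s^2,\qquad|K|\lesssim\ell^{-2}+\lambda^2L_\ell^2 .$$

**Proof.** Here $W=B(Y)$. For the first bound, take $\psi(y)=e^y-1$ in (3.7). Then $\psi'-\psi=1$ and $\psi B\ge0$.

For the second bound, take $s=\ell$, and let $\psi(y)=(e^y-e^{-1/2})_+$ if $K>0$, and $\psi(y)=-(\frac12-y)_+$ if $K<0$. In both cases $\psi B\ge-C\ell^{-2}$ on $[-1,1]$, because $\psi$ vanishes on the steep part of $B$ that has the unfavourable sign. The function $|\psi|$ is convex, so Jensen's inequality and the choice of $K$ give $E\int\chi^2|\psi(Y)|\gtrsim\ell^d$. Take expectations in (3.7) and use Lemma 3.3. $\square$

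## 4. Uniform bounds on the corrector

From here until the end of Section 6, $\lambda=\lambda_\varepsilon$ and $\varepsilon$ is small. Let $\rho\in[r_0,\ell]$ be an integer, and let $Z$ be $\langle Y\rangle_{Q_\rho}$ or $\langle|Y|\rangle_{Q_\rho}$. Then $|Z^z-Z|\le\langle|Y'-Y|\rangle_{Q_\rho}$. We apply Lemma 3.2 with $\phi=|Q_\rho|^{-1}\operatorname{sign}(Y'-Y)\mathbf 1_{Q_\rho}$, and then (F5) to $\pm Z$. This gives

$$\|Z-EZ\|_p^2\lesssim p\Big(\lambda^2\sum_ss^d\,\Gamma(s)^2+\|\Sigma\|_p^2\Big),\qquad\Sigma^2:=\rho_*^{-2\alpha}\sum_z\Gamma(|z|+\rho)^2e_z^2, \tag{4.1}$$

where $s$ runs over $\rho,2\rho,4\rho,\dots$. By Lemmas 3.3 and 3.4,

$$\|\Sigma\|_p^2\lesssim\rho_*^{-2\alpha}\sum_ss^d\,\Gamma(s)^2\big(s^{-2}+\ell^{-2}+\lambda^2L^2_{s\vee\ell}+p\lambda^2s^{2-d}\big). \tag{4.2}$$

These bounds hold for cubes with any centre. We first treat high dimensions.

**Proposition 4.1.** *Let $d\ge4$, $\theta_\varepsilon\to0$ and $\ell=1/\varepsilon$. Then $\sup_{Q_{\varepsilon^{-3}}}|Y|\to0$ in probability.*

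To pass from averages to point values we need a deterministic estimate.

**Lemma 4.2.** *Let $d\ge3$ and $\rho\ge4$. Let $\mathcal N=\lambda\sum sN_s$, the sum being over dyadic $s\in[1,2\rho]$. Then*

$$\langle Y^2\rangle_{Q_1}\lesssim\langle|Y|\rangle_{Q_\rho}^{1/2}+|K|\rho^2+\mathcal N .$$

**Proof.** We may assume $\mathcal N\le1$. Let $G$ be the decaying solution of $-\nabla\cdot a\nabla G=|Q_1|^{-1}\mathbf 1_{Q_1}$. By (F3), $G\asymp(1+|x|)^{2-d}$. By Caccioppoli's inequality, the $L^2$ norm of $\nabla G$ on $\{1+|x|\asymp s\}$ is $O(s^{1-d/2})$.

Let $\chi$ be a cutoff function equal to $1$ on $Q_{\rho/2}$ and supported in $Q_\rho$. Use (3.6) with $\zeta=\chi^2G$ and $\psi(y)=e^y-1$. Put $\Psi(y)=e^y-1-y$, which is comparable to $y^2$ on $[-1,1]$, and $I=\int\chi^2G|\nabla Y|_a^2$. We have $\psi B\ge0$, and $\int\nabla G\cdot a\nabla(\chi^2\Psi(Y))=\langle\Psi(Y)\rangle_{Q_1}$. Hence

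$$I+\langle\Psi(Y)\rangle_{Q_1}\le C|K|\rho^2+\lambda\int c\,\chi^2G\,\psi(Y)+\int\Psi(Y)\,\nabla G\cdot a\nabla\chi^2-\int G\,\psi(Y)\,\nabla\chi^2\cdot a\nabla Y.$$

By the Cauchy–Schwarz inequality, the last two terms add up to at most $I/4+C\langle|Y|\rangle^{1/2}_{Q_\rho}$.

Let $(\zeta_s)$ be a dyadic partition of unity, with $\zeta_s$ supported in $Q_{2s}$ and, for $s>1$, outside $Q_{s/2}$. Then
$$\|\nabla(\zeta_s\chi^2G\psi(Y))\|_{L^2}\lesssim s^{1-d/2}(1+I^{1/2}).$$
By the definition of $N_s$, the term containing $c$ is therefore at most $C\mathcal N(1+I^{1/2})\le I/4+C\mathcal N$. $\square$

**Proof of Proposition 4.1.** If $p\le\rho^{d-2}$, then (4.1) and (4.2) give

$$\|Z-EZ\|_p^2\lesssim p\big((\lambda^2+\varepsilon^2)S+\rho^{2-d}\big), \tag{4.3}$$

where $S=|\log\varepsilon|$ for $d=4$ and $S=\rho^{4-d}$ for $d\ge5$.

First take $p=2$ and $Z=\langle Y\rangle_{Q_\rho(x)}$, and let $\rho\to\infty$ so slowly that $\rho^2M\to0$. Since $EZ=0$, (4.3) and (3.4) show that $\sup_xE|Y(x)|\to0$.

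Next take $p=|\log\varepsilon|$, $\rho=\lceil1/\lambda^*_\varepsilon\rceil$ and $Z=\langle|Y|\rangle_{Q_\rho}$. Note that $\lambda\rho\to0$. The right-hand side of (4.3) tends to zero. Indeed, it is $O(\theta_\varepsilon^2+p^{-1})$ for $d=4$, and $O(p\rho^{2-d})=O(p^{(4-d)/d})$ for $d\ge5$. Hence $\|Z\|_p\to0$.

By Lemma 3.4, $|K|\rho^2\to0$. By Lemma 3.3,

$$\|\mathcal N\|_p\lesssim\lambda\sum_{s\le2\rho}s\,\big(1+\min(s,\sqrt p\,s^{1-d/2})\big)\lesssim\lambda\rho\to0 .$$

Here the minima contribute $O(p^{2/d})$ to the sum for $d\ge5$, and $O(\sqrt p\log p)$ for $d=4$. Lemma 4.2 and (3.4) now give $\|\sup_{Q_1}Y^2\|_p\to0$. Passing to the maximum over $O(\varepsilon^{-3d})$ lattice translates of $Q_1$ multiplies this norm by at most $C\varepsilon^{-3d/p}=Ce^{3d}$. $\square$

In the rest of this section $d\in\{2,3\}$ and $\theta_\varepsilon$ is bounded. Set $\kappa=\alpha/17$.

**Lemma 4.3.** *Let $\varepsilon^{-1/8}\le\ell\le\varepsilon^{-1}$ and $\rho=\lceil\varepsilon^{-1/16}\rceil$. Then, for all $x$ and all $p\ge2$,*

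$$\operatorname{osc}_{Q_\rho(x)}Y\lesssim\varepsilon^\kappa,\qquad\|\Sigma\|_p\le C_p\varepsilon^\kappa,\qquad\|Y(x)\|_p\le C_p(\varepsilon\ell)^\kappa .$$

**Proof.** We have $M\lesssim\varepsilon^{1/4}$. Thus $\rho_*=\rho$, and the first bound follows from (3.4). Further,
$$\lambda^2\sum_ss^d\,\Gamma(s)^2\lesssim\lambda^2\ell^{4-d}\lesssim\varepsilon\ell\le1.$$
The sum in (4.2) is at most $C_p|\log\varepsilon|^3$, which gives the second bound. The third follows from (4.1) with $Z=\langle Y\rangle_{Q_\rho(x)}$, since $EZ=0$. $\square$

We now return to the macroscopic variable, and write $A=a(\cdot/\varepsilon)$ and $V=\lambda\varepsilon^{-2}c(\cdot/\varepsilon)$. Let $\ell_k=2^{-k}/\varepsilon$ for $0\le k\le J$, where $J$ is the largest integer with $\ell_J\ge\varepsilon^{-1/8}$. Let $Y_k$, $K_k$ and $B_k$ denote $Y(\cdot/\varepsilon)$, $\varepsilon^{-2}K$ and $\varepsilon^{-2}B$ for $\ell=\ell_k$. Then

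$$\nabla\cdot A\nabla Y_k+|\nabla Y_k|_A^2+V-K_k=B_k(Y_k),\qquad B_k(y)=4^ky\ \text{ for }|y|\le\tfrac12 . \tag{4.4}$$

Let $\mathcal G_k$ be the event that

$$\langle|Y_j|\rangle_{Q_{2^{-j}}(x)}\le2^{-\kappa j/2}\quad\text{for all }k\le j\le J\text{ and all }x\in Q_{4^j}.$$

At level $j$ it suffices to control $O(8^{jd})$ cubes. Lemma 4.3 with large $p$ therefore gives

$$P(\mathcal G_k^c)\le C_n2^{-nk}\quad\text{for every }n. \tag{4.5}$$

**Proposition 4.4.** *There are $k_0$ and $\kappa_1,\kappa_2>0$, independent of $\varepsilon$, with the following properties. For $k_0\le j<J$ we have $|K_j-K_{j+1}|\lesssim4^j$. On $\mathcal G_k$, for $k_0\le k\le j\le J$,*

$$\sup_{Q_{4^j}}|Y_j|\le C2^{-\kappa_1j}\le\tfrac14,\qquad|Y_j(x)-Y_j(y)|\lesssim|x-y|^{\kappa_2}\quad(x,y\in Q_{4^j/2}). \tag{4.6}$$

**Proof.** We work on $\mathcal G_k$ and prove the first bound in (4.6) by downward induction on $j$. By (3.4), $|Y_J|\lesssim\varepsilon^{1/4}\le2^{-J/4}$ everywhere.

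Suppose that $|Y_{j+1}|\le\frac14$ on $Q_{4^{j+1}}$. On this cube, $D_j=Y_j-Y_{j+1}$ satisfies

$$-w^{-1}\nabla\cdot(wA\nabla D_j)=\Delta_j+4^{j+1}Y_{j+1}-B_j(Y_j), \tag{4.7}$$

where $w=e^{Y_j+Y_{j+1}}$ and $\Delta_j=K_{j+1}-K_j$. Moreover, $\langle|D_j|\rangle_{Q_{2^{-j}}(x)}\lesssim2^{-\kappa j/2}$ for $x\in Q_{4^j}$.

We first bound $\Delta_j$. Where $D_j<\frac14$ we have $Y_j<\frac12$, so the right-hand side of (4.7) is at least $\Delta_j-C4^j$ there. Let $U=(\frac14-D_j)_+$, and let $\chi$ be a cutoff function equal to $1$ on $Q_{2^{-j}}$ and supported in $Q_{2^{1-j}}$. Testing (4.7) against $w\chi^2U$ gives

$$(\Delta_j-C4^j)\int w\chi^2U\le C\int U^2|\nabla\chi|^2\le C4^j2^{-jd}.$$

If $k_0$ is large, the bound on the average of $|D_j|$ gives $\int w\chi^2U\gtrsim2^{-jd}$. Hence $\Delta_j\le C4^j$. The same argument for $-D_j$ gives $\Delta_j\ge-C4^j$.

Where $D_j>0$ we have $Y_j>-\frac14$, so the right-hand side of (4.7) is at most $C4^j$. Thus $(D_j)_+$ is a subsolution with right-hand side $C4^j$, and by symmetry so is $(D_j)_-$. Apply (F2) on cubes of size $\tau2^{-j}$, with $\tau\le1$. We get
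$$|D_j|\lesssim\tau^{-d}2^{-\kappa j/2}+\tau^2\quad\text{on }Q_{4^j}.$$
Optimizing in $\tau$ gives $|D_j|\lesssim2^{-\kappa_1j}$, with $\kappa_1=\kappa/(d+2)$. Since $Y_j=Y_J+\sum_{j\le i<J}D_i$, it follows that $|Y_j|\le C2^{-\kappa_1j}$ on $Q_{4^j}$, with $C$ independent of $j$ and $k_0$. This is at most $\frac14$ if $k_0$ is large, which closes the induction.

We now know that the right-hand side of (4.7) is $O(4^j)$ on $Q_{4^j}$. By (F2), for $x,y\in Q_{4^j/2}$,

$$|D_j(x)-D_j(y)|\lesssim\min\big((2^j|x-y|)^\alpha,\,2^{-\kappa_1j}\big).$$

By (3.4), $Y_J$ satisfies the same bound with $j=J$. Summing over the scales gives the Hölder estimate. Finally, $\Delta_j$ is deterministic and $P(\mathcal G_{k_0})>0$ for large $k_0$, so the bound on $\Delta_j$ holds unconditionally. $\square$

## 5. Tightness, and convergence for $d\ge4$

Call $Y\in H^1_{\rm loc}(\mathbb R^d)$ a *gauge* if $|Y|\le1$ and its *residual*

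$$W=\nabla\cdot A\nabla Y+|\nabla Y|_A^2+V-C_\varepsilon$$

is bounded. By Caccioppoli's inequality for $e^Y$, multiplication by $e^{\pm Y}$ preserves $H^1_0(Q_R)$.

Let $u_R^\varepsilon$ solve (1.1) in $Q_R$ with zero boundary values. Then $v=e^{-Y}u^\varepsilon_R$ solves
$$\partial_tv=e^{-2Y}\nabla\cdot(e^{2Y}A\nabla v)+Wv.$$
Let $X$ be the diffusion of (F1) with $w=e^{2Y}$, and let $\tau_R$ be its exit time from $Q_R$. The Feynman–Kac formula reads

$$u_R^\varepsilon(t,x)=e^{Y(x)}\,\mathbb E_x\Big[(ge^{-Y})(X_t)\exp\Big(\int_0^tW(X_s)\,ds\Big);\ t<\tau_R\Big]. \tag{5.1}$$

**Lemma 5.1.** *Suppose that, for every $R\ge R_0$ which is a power of $4$, there is a gauge with $|W|\le LR$ on $Q_R$. Then, for such $R$ larger than some $R_1(L,T)$,*

$$\sup_{[0,T]\times Q_{R/2}}|u^\varepsilon-u^\varepsilon_R|\le\|g\|_\infty e^{-R}.$$

**Proof.** Use (5.1) for both $u^\varepsilon_R$ and $u^\varepsilon_{4R}$, with the gauge belonging to $Q_{4R}$. By (F1), their difference on $[0,T]\times Q_{R/2}$ is at most $C\|g\|_\infty e^{4LRT-R^2/CT}$. Sum this over $R,4R,16R,\dots$. For fixed $\varepsilon$ the potential is bounded, so $u_R^\varepsilon\to u^\varepsilon$ as $R\to\infty$. $\square$

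**Lemma 5.2.** *Suppose that $A$ H-converges to $\bar a$. Suppose that there are gauges such that $(Y,W)\to(Y^0,W^0)$ uniformly on $Q_R$, with $Y^0$ uniformly continuous. Let $\mathcal H$ be the self-adjoint operator on $L^2(Q_R)$ defined by the closed form*

$$\mathcal Q(f)=\int e^{2Y^0}\big|\nabla(e^{-Y^0}f)\big|^2_{\bar a}-\int W^0f^2,\qquad e^{-Y^0}f\in H^1_0(Q_R). \tag{5.2}$$

*Then $u_R^\varepsilon\to e^{-t\mathcal H}g$ locally uniformly on $\mathbb R_+\times Q_R$. In particular, $\mathcal H$ and $\mathcal Q$ do not depend on the gauges used.*

**Proof.** By (F4), $e^{2Y}A$ H-converges to $e^{2Y^0}\bar a$. Conjugating by $e^Y$, we see that the operators $-\nabla\cdot A\nabla-V+C_\varepsilon$ on $L^2(Q_R)$ are uniformly bounded below and converge to $\mathcal H$ in the strong resolvent sense. Hence the semigroups converge strongly. For $t>0$, local equicontinuity of $e^{-Y}u^\varepsilon_R$ follows from (F1). At $t=0$ it follows from (5.1), the exit estimate, and the equicontinuity of $ge^{-Y}$. $\square$

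**Proof of Theorem 2.2(ii).** Let $Y$ and $K$ be the corrector and its constant for $\ell=1/\varepsilon$, and put $C_\varepsilon=\varepsilon^{-2}K$. By Proposition 4.1, every subsequence has a further subsequence along which the gauge $Y(\cdot/\varepsilon)$ tends to zero uniformly on $Q_{\varepsilon^{-2}}$, almost surely. On that cube its residual then equals $Y(\cdot/\varepsilon)$.

For $R>\varepsilon^{-2}$ we use the gauge $0$, whose residual is at most $2\lambda\varepsilon^{-2}\le R$ in absolute value. Now apply Lemma 5.1, and Lemma 5.2 with $Y^0=W^0=0$. $\square$

**Proof of tightness in Theorem 2.2(i).** Take $C_\varepsilon=K_{k_0}$. By (4.4), $Y_j$ is a gauge with residual $B_j(Y_j)+K_j-K_{k_0}$. By Proposition 4.4, on $\mathcal G_k$ the hypothesis of Lemma 5.1 holds with $R_0=4^k$ and a fixed $L$. Indeed, for $R=4^j$ we may use $Y_{j\wedge J}$, since $Y_J$ is small everywhere.

By (4.6) and Skorokhod's theorem, every subsequence has a further subsequence along which copies of the environment can be realized on one probability space so that, almost surely and for all $k\ge k_0$:

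- $A$ H-converges to $\bar a$, and $K_k-K_{k_0}\to b_k$;
- $\mathbf 1_{\mathcal G_k}$ converges;
- $\mathbf 1_{\mathcal G_k}Y_k$ converges uniformly on $Q_{4^k/2}$ to a function $Y_k^0$.

The events $\mathcal G_k$ increase with $k$. By (4.5), the limit of $\mathbf 1_{\mathcal G_k}$ therefore equals $1$ for all $k$ beyond a finite random index. Lemma 5.2 applies on each $Q_R$ with

$$Y^0=Y_k^0,\qquad W^0=4^kY_k^0+b_k, \tag{5.3}$$

for every sufficiently large $k$. Together with Lemma 5.1, this shows that $u^\varepsilon$ converges almost surely in $C(\mathbb R_+\times\mathbb R^d)$ to a limit $u^0$. Tightness follows. $\square$

Note that $u^0>0$ when $g\equiv1$, since $u^0\ge e^{-t\mathcal H}1>0$ in $Q_R$.

## 6. The limit in dimensions two and three

Assume now that $\theta_\varepsilon\to\theta$, and put $\sigma=\theta\bar c$. We compare (1.1) with the equation whose coefficient is $\bar a$ and whose potential is $\varrho_\delta*V$, where $\delta=\delta(\varepsilon)\to0$. Objects belonging to this second equation carry a tilde.

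Lemma 3.1 applies to it, with $c$ replaced by $\varrho_{\delta/\varepsilon}*c$. Since its coefficient is deterministic, (3.5) becomes

$$\int\phi\,(\tilde Y'-\tilde Y)=\lambda\int_{U_z}(c'-c)\ \varrho_{\delta/\varepsilon}*(\tilde w\tilde v). \tag{6.1}$$

By Young's convolution inequality, the sum over $z$ of the squares of these quantities is $O(\lambda^2\ell^{4-d})$. Hence Lemma 4.3 holds for $\tilde Y$, with $\Sigma=0$. Consequently (4.5), Proposition 4.4 and the tightness proof of Section 5 hold as well, with the same constants.

The key step is to show that the two correctors agree up to an error smaller than any power of $2^{-k}$.

**Proposition 6.1.** *For all sufficiently large $k$ and every $n$,*

$$\limsup_{\varepsilon\to0}\ \sup_x\|Y_k(x)-\tilde Y_k(x)\|_{12}\le C_n2^{-nk}.$$

**Proof.** Fix $k$, and set $\ell=\ell_k$, $R=2^k$ and $\gamma=\lambda\ell^{2-d/2}\lesssim2^{-k/2}$. Let $\rho$ be as in Lemma 4.3. We use the microscopic correctors $Y$ and $\tilde Y$ for this $\ell$, and write $f^\sharp(y)=f(\ell y)$. Put $D=Y-\tilde Y$ and $Z=\langle D\rangle_{Q_\rho}$. Then $EZ=0$, and by stationarity and Lemma 4.3,
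$$\sup_x\|D(x)\|_{12}\le\|Z\|_{12}+o(1).$$

*Step 1. Resampling.* Take $\phi=|Q_\rho|^{-1}\mathbf 1_{Q_\rho}$ in (3.5) and (6.1). Set $F_z=\ell^{d-2}(wv)^\sharp$ and $\tilde F_z=\ell^{d-2}(\tilde w\tilde v)^\sharp$. Both depend on $z$ and on the new value $\omega'_z$. Both are at most $C\,\Gamma_1(|y|)$, where $\Gamma_1$ is $\Gamma$ with $\ell=1$. Since $d\le3$, this bound is in $L^2(\mathbb R^d)$. Therefore

$$\Theta:=\Big\|\sup_z\ \operatorname*{ess\,sup}_{\omega_z'}\big|F_z-\varrho_{R\delta}*\tilde F_z\big|\Big\|_{L^2(\mathbb R^d)}\lesssim1 .$$

By (3.5) and (6.1), $\sum_zE'(Z^z-Z)^2\lesssim\gamma^2\Theta^2+\Sigma^2$. Hence (F5) and Lemma 4.3 give

$$\sup_x\|D(x)\|_{12}\lesssim\gamma\|\Theta\|_{12}+o(1). \tag{6.2}$$

*Step 2. The limit of $F_z$.* Fix $\omega$ for which the H-convergence in (F4) holds. Consider any sequence of values of $\varepsilon$ for which $\omega\in\mathcal G_k\cap\tilde{\mathcal G}_k$. By (4.6), we may pass to a subsequence along which $Y^\sharp\to Y_\infty$ and $\tilde Y^\sharp\to\tilde Y_\infty$ uniformly on $Q_{2R}$.

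Lemma 3.2 gives $\langle|Y'-Y|\rangle_{Q_\rho(x)}\lesssim\Gamma(\rho)(\lambda+\rho^{-\alpha})\to0$. With the oscillation bound of Lemma 4.3, this shows that $Y'-Y\to0$ uniformly in $x$, $z$ and $\omega'_z$. In particular, $m^\sharp=\ell^{-2}$ on $Q_{2R}$ for small $\varepsilon$.

Let $\chi$ be a continuous cutoff function equal to $1$ on $Q_R$ and supported in $Q_{2R}$. Put $\hat w=\exp(\chi\,(Y+Y')^\sharp)$, and let $\hat v$ be the decaying solution of

$$\hat w\hat v-\nabla\cdot\big(\hat w\,a'^{\,\sharp}\,\nabla\hat v\big)=\ell^d\phi^\sharp .$$

On $Q_R$ this is the equation satisfied by $\ell^{d-2}v^\sharp$, and both functions are $O(\Gamma_1)$. By the maximum principle,

$$|F_z-\hat w\hat v|\lesssim\min\big(e^{-R/C},\,\Gamma_1\big)\quad\text{on }\mathbb R^d. \tag{6.3}$$

The right-hand side has $L^2$ norm $O(e^{-R/C})$, after enlarging $C$.

Let $\mathsf w=e^{2\chi Y_\infty}$ and $\mathsf L=\mathsf w-\nabla\cdot(\mathsf w\bar a\nabla)$. Let $\mathsf G$ be the Green function of $\mathsf L$ with pole at $0$. Whichever $z$ and $\omega'_z$ are chosen for each $\varepsilon$, (F4) shows that $\hat wa'^{\,\sharp}$ H-converges to $\mathsf w\bar a$. Also, $\ell^d\phi^\sharp$ is a probability density that concentrates at $0$. By duality and (F2),
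$$\int f\hat v\to(\mathsf L^{-1}f)(0)\quad\text{for all }f\in C_c(\mathbb R^d).$$
The functions $\hat v$ are equicontinuous away from $0$. Hence $\hat w\hat v\to\mathsf w\mathsf G$ locally uniformly away from $0$, uniformly in $z$ and $\omega_z'$.

The same argument applies to $\tilde F_z$, with limit $\tilde{\mathsf w}\tilde{\mathsf G}$. We now use (6.3), dominated convergence, and the fact that $R\delta\to0$. They give

$$\limsup\Theta\le\|\mathsf w\mathsf G-\tilde{\mathsf w}\tilde{\mathsf G}\|_{L^2}+Ce^{-R/C}. \tag{6.4}$$

*Step 3. Dependence of the Green function on the weight.* The bound $\tilde{\mathsf G}\lesssim\Gamma_1$, and Caccioppoli's inequality on dyadic annuli and on unit cubes, show that for a large constant $C_1$,

$$\|e^{|y|/C_1}\tilde{\mathsf G}\|_{L^{12/5}}+\|e^{|y|/C_1}\tilde{\mathsf G}\|_{L^{4/3}}+\|e^{|y|/C_1}\nabla\tilde{\mathsf G}\|_{L^{4/3}}\lesssim1 .$$

The same holds for $\mathsf G$. In particular, both functions belong to $W^{1,6/5}(\mathbb R^d)$.

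By (4.6), $\|\mathsf w-1\|_\infty$ is small when $k$ is large. By the Calderón–Zygmund estimate and a Neumann series, $\mathsf L$ is then an isomorphism from $W^{1,6/5}$ onto $W^{-1,6/5}$, with uniformly bounded inverse. We have

$$\mathsf L(\mathsf G-\tilde{\mathsf G})=(\tilde{\mathsf w}-\mathsf w)\tilde{\mathsf G}-\nabla\cdot\big((\tilde{\mathsf w}-\mathsf w)\,\bar a\nabla\tilde{\mathsf G}\big).$$

Since $d\le3$, the space $W^{1,6/5}$ embeds in $L^2$. Hölder's inequality, with $\frac56=\frac34+\frac1{12}$ and $\frac12=\frac5{12}+\frac1{12}$, yields

$$\|\mathsf w\mathsf G-\tilde{\mathsf w}\tilde{\mathsf G}\|_{L^2}\lesssim\|e^{-|y|/C_1}(\mathsf w-\tilde{\mathsf w})\|_{L^{12}}\lesssim\liminf D_*, \tag{6.5}$$

where $D_*=\|e^{-|y|/C_1}D^\sharp\|_{L^{12}(\mathbb R^d)}$.

*Step 4. Conclusion.* By (6.4) and (6.5), the bounded random variables
$$\mathbf 1_{\mathcal G_k\cap\tilde{\mathcal G}_k}\big(\Theta-CD_*-Ce^{-R/C}\big)_+$$
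tend to zero almost surely. Moreover, $\|D_*\|_{12}\lesssim\sup_x\|D(x)\|_{12}$. Let $\mathsf d$ be the upper limit in the statement of the proposition. From (6.2) and (4.5) we get

$$\mathsf d\le C2^{-k/2}\big(\mathsf d+e^{-2^k/C}+C_n2^{-nk}\big),$$

where $C$ does not depend on $k$. Since $\mathsf d\le2$, the result follows for large $k$. $\square$

**Proposition 6.2.** *Let $u^\varepsilon$ and $\tilde u^\varepsilon$ be defined with the constants $K_{k_0}$ and $\tilde K_{k_0}$. Carry out the construction of Section 5 jointly for the two equations. Then the limits satisfy $u^0=e^{bt}\tilde u^0$, for a deterministic constant $b$ independent of $g$.*

**Proof.** Fix $R$, and put $\eta_k=\sup_{Q_R}|Y_k^0-\tilde Y_k^0|$. By Proposition 6.1, Fatou's lemma and the Borel–Cantelli lemma, $\|Y_k^0-\tilde Y_k^0\|_{L^{12}(Q_R)}=O(2^{-nk})$ almost surely, for every $n$. The Hölder bound in (4.6) is uniform in $k$, so interpolation gives $4^k\eta_k\to0$.

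Let $\mathcal Q$ and $\tilde{\mathcal Q}$ be the limiting forms on $L^2(Q_R)$. They are given by (5.2) and (5.3) for every large $k$, and $|b_k|+|\tilde b_k|\lesssim4^k$. Let $f$ belong to the domain of $\tilde{\mathcal Q}$, and put $f_k=e^{Y_k^0-\tilde Y_k^0}f$. Then $f_k$ belongs to the domain of $\mathcal Q$, and $f_k\to f$ in $L^2$. Also,
$$\int e^{2\tilde Y^0_k}\big|\nabla(e^{-\tilde Y_k^0}f)\big|^2_{\bar a}\le\tilde{\mathcal Q}(f)+C4^k\|f\|^2_{L^2}.$$
Comparing the two formulas (5.2) term by term, we find

$$\mathcal Q(f_k)=\tilde{\mathcal Q}(f)-(b_k-\tilde b_k)\|f\|_{L^2}^2+O\Big(\eta_k\big(|\tilde{\mathcal Q}(f)|+4^k\|f\|^2_{L^2}\big)\Big).$$

Since $\mathcal Q$ is bounded below, the deterministic sequence $b_k-\tilde b_k$ is bounded above. By symmetry it is bounded. Let $b$ be one of its limit points.

Closed forms are lower semicontinuous, so $\mathcal Q\le\tilde{\mathcal Q}-b\|\cdot\|_{L^2}^2$. Exchanging the two equations gives the reverse inequality. Thus $\mathcal H=\tilde{\mathcal H}-b$ on every $Q_R$, and Lemma 5.1 completes the proof. $\square$

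**End of the proof of Theorem 2.2(i).** Let $u$ be the parabolic Anderson model with parameters $(\bar a,\sigma)$. A subscript $1$ will indicate the initial condition $1$ in place of $g$.

Fix $\delta$. The fields $\varrho_\delta*V$ and their gradients have moments of all orders bounded uniformly in $\varepsilon$ and $x$, by (F5). Hence they are tight in $C(\mathbb R^d)$, and $\sup_x|\varrho_\delta*V(x)|/(1+|x|)$ is tight. By the central limit theorem for finitely dependent fields, they converge in law to $\sigma\varrho_\delta*\xi$. By the Feynman–Kac formula, the solution with coefficient $\bar a$ and potential $\varrho_\delta*V-\hat C_\delta$ converges in law to the solution of (2.1).

By Theorem 2.1, if $\delta(\varepsilon)\to0$ slowly enough, then

$$e^{(\tilde K_{k_0}-\hat C_\delta)t}\,(\tilde u^\varepsilon,\tilde u_1^\varepsilon)\Rightarrow(u,u_1)\quad\text{locally uniformly on }(0,\infty)\times\mathbb R^d .$$

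Take a subsequence as in Proposition 6.2. The limit $\tilde u^0_1$ is positive and finite, while $u_1$ is finite and not identically zero. Hence $\tilde K_{k_0}-\hat C_\delta$ is bounded, and we may assume that it converges to some $b'$. Proposition 6.2 then shows that, with the constants $C'_\varepsilon=K_{k_0}+b-b'$, the pair $(u^\varepsilon,u_1^\varepsilon)$ converges in law to $(u,u_1)$ along this subsequence, locally uniformly on $\mathbb R_+\times\mathbb R^d$. In particular, $u_1>0$.

It remains to remove the dependence on the subsequence. Let $C_\varepsilon$ be the unique constant for which

$$E\arctan\log u_1^\varepsilon(1,0)=E\arctan\log u_1(1,0).$$

It does not depend on $g$. The function $s\mapsto E\arctan(\log u_1(1,0)-s)$ is strictly decreasing, so $C_\varepsilon-C'_\varepsilon\to0$ along each of the subsequences above. With these constants, every subsequence has a further subsequence along which $u^\varepsilon\Rightarrow u$. $\square$

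## 7. Necessity of the conditions on $\lambda_\varepsilon$

In this section we assume the hypotheses of Theorem 2.2(iii). Constants may now depend on the law of $c$ as well. We use the microscopic variable, with $\lambda=\lambda_\varepsilon$ and $K=\varepsilon^2C_\varepsilon$.

Fix a small $\eta>0$, and let $\ell\to\infty$ with $\varepsilon\ell\to0$. Call $\omega$ *flat* if there is $Y\in H^1_{\rm loc}(Q_{4\ell})$ such that

$$|Y|\le\eta,\qquad\big|\nabla\cdot a\nabla Y+|\nabla Y|_a^2+\lambda c-K\big|\le\eta\ell^{-2}\quad\text{in }Q_{4\ell}.$$

By Caccioppoli's inequality for $e^Y$, this is a closed condition on $(a,c)\in L^1(Q_{4\ell})$. It therefore defines an event.

**Lemma 7.1.** *$P(\omega\text{ is not flat})=O((\varepsilon\ell)^d)$.*

**Proof.** Choose $x_0$ with $g(x_0)\ne0$. By tightness, $u^\varepsilon$ lies in a fixed compact set with probability at least $\frac12$. On this event $u^\varepsilon/g(x_0)\in[\frac12,2]$ on $[0,t_0]\times Q_r(x_0)$, for some fixed $t_0,r>0$.

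Put $h=\int_0^{t_0}u^\varepsilon\,dt/g(x_0)$. It solves
$$\nabla\cdot A\nabla h+(V-C_\varepsilon)h=\big(u^\varepsilon(t_0,\cdot)-g\big)/g(x_0).$$
So on $Q_r(x_0)$ the function $\log h$ has a bounded residual and a modulus of continuity, both uniformly in $\varepsilon$. For small $\varepsilon$, it follows that every lattice translate of $Q_{4\ell}$ contained in $\varepsilon^{-1}Q_r(x_0)$ satisfies the flatness condition, with $Y$ equal to $\log h(\varepsilon\,\cdot)$ minus a constant.

Among these translates, a number of order $(\varepsilon\ell)^{-d}$ depend on disjoint sets of variables. The probability that all of them are flat is at least $\frac12$, which gives the claim. $\square$

If $\omega$ is flat, we can use (3.6) and (3.7) for $s\le\ell$. The choices $\psi=e^{2y}$ and $\psi=-1$ in (3.7) give

$$|K|\lesssim\ell^{-2}+\min(\lambda,\lambda^2N_\ell^2).$$

The choice $\psi=e^y-1$, for which $|\psi(Y)|\le2\eta$, gives in (3.6) and (3.7) respectively

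$$\mathcal E_\ell\lesssim\eta(\ell^{-2}+\lambda),\qquad\mathcal E_s\lesssim s^{-2}+|K|+\lambda^2N_s^2. \tag{7.1}$$

We now bias the potential upwards. Let $S_z=\int_{U_z}c$. Resampling $\omega_z$ changes $S_z$ with positive probability. Otherwise the Efron–Stein inequality would give $\operatorname{Var}\int_{Q_s}c=O(s^{d-1})$, which contradicts $\bar c>0$.

Fix an integer $n_0>4r_0$. Let $\mathcal S=\{\ell,\ell/2,\dots,\rho\}$ be a set of scales with $\rho\to\infty$, and let $\pi_s\in[s^{-d},1]$ for $s\in\mathcal S$. Select each $z\in n_0\mathbb Z^d\cap(Q_s\setminus Q_{s/2})$ independently with probability $\pi_z=\pi_s$. At each selected site draw an independent copy of $\omega_z$, and keep the copy if it strictly increases $S_z$. Call the result $\omega'$. The variables $X_z=S_z(\omega')-S_z(\omega)$ are independent, bounded and nonnegative, and $EX_z\asymp\pi_z$.

Condition on the variables off $n_0\mathbb Z^d$. The law of $\omega'$ then has density $\prod_z(1+\pi_z\varphi_z(\omega_z))$, where each $\varphi_z$ is centred and $|\varphi_z|\le1$. By the Cauchy–Schwarz inequality,

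$$P(\omega'\text{ is not flat})\le P(\omega\text{ is not flat})^{1/2}\exp\Big(C\sum_{s\in\mathcal S}s^d\pi_s^2\Big). \tag{7.2}$$

**Lemma 7.2.** *Suppose that the right-hand side of (7.2) tends to zero, and that $\mathcal S=\{\ell\}$ if $d=2$. Let $\mathsf E_s$ be the expectation of either upper bound for $\mathcal E_s$ in (7.1). Then, for small $\eta$ and $\varepsilon$,*

$$\lambda\sum_{s\in\mathcal S}\pi_ss^2\lesssim\eta+\sum_{s\in\mathcal S}\Big((\pi_ss^2\mathsf E_s)^{1/2}+\pi_ss^2\mathsf E_s\Big). \tag{7.3}$$

*The implied constant does not depend on $\eta$, $\mathcal S$ or $\pi$.*

**Proof.** Suppose that $\omega$ and $\omega'$ are both flat, with functions $Y$ and $Y'$, where $Y$ is chosen from $\omega$ alone. Put $D=Y'-Y$ and $w=e^{2Y}$. We subtract the two equations and use $|\nabla Y'|^2_{a'}\ge|\nabla Y|_{a'}^2+2\nabla Y\cdot a'\nabla D$. This gives

$$-\nabla\cdot(wa'\nabla D)\ge\lambda w(c'-c)+\nabla\cdot\big(w(a'-a)\nabla Y\big)-w\,\nabla Y\cdot(a'-a)\nabla Y-C\eta\ell^{-2}. \tag{7.4}$$

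Let $v\in H^1_0(Q_{2\ell})$ solve $-\nabla\cdot(wa'\nabla v)=|Q_\rho|^{-1}\mathbf 1_{Q_\rho}$. Then $v\ge0$ and $\int v\lesssim\ell^2$. By (F2), (F3) and Caccioppoli's inequality, on $Q_{3s/2}\setminus Q_{s/4}$ with $s\in\mathcal S$ we have

$$v\asymp s^{2-d},\qquad\|\nabla v\|_{L^2}\lesssim s^{1-d/2},\qquad\operatorname{osc}_{U_z}v\lesssim s^{2-d-\alpha}.$$

Test (7.4) against $v$. The left-hand side becomes $\langle D-D_0\rangle_{Q_\rho}$, where $D_0$ solves $\nabla\cdot(wa'\nabla D_0)=0$ in $Q_{2\ell}$ with the boundary values of $D$. By the maximum principle, this is at most $4\eta$.

Let $\mathcal S_s$ be the set of selected sites at scale $s$, and put $I_s=\sum_{z\in\mathcal S_s}\int_{U_z}|\nabla Y|^2$. On $U_z$, the function $wv$ is constant up to a relative error $O(\eta+\rho^{-\alpha})$. We therefore obtain

$$\lambda\sum_ss^{2-d}\sum_{z\in\mathcal S_s}X_z\lesssim\eta+\sum_s\Big(\lambda(\eta+\rho^{-\alpha})\,s^{2-d}\,\#\mathcal S_s+s^{1-d/2}I_s^{1/2}+s^{2-d}I_s\Big).$$

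Now take expectations on the event that both environments are flat, whose probability tends to one. Given $\omega$, the mean of $I_s$ is at most $C\pi_ss^d\mathcal E_s$. Since $\pi_ss^d\ge1$, the variable $\sum_{z\in\mathcal S_s}X_z$ has mean and $L^2$ norm of order $\pi_ss^d$. Restricting to that event therefore loses at most half of its mean. The term containing $\#\mathcal S_s$ is absorbed by the left-hand side, and (7.3) follows. $\square$

**Proof of Theorem 2.2(iii).** First let $\mathcal S=\{\ell\}$, and put $\vartheta=\lambda\pi_\ell\ell^2$. By the first bound in (7.1), $\pi_\ell\ell^2\mathsf E_\ell\lesssim\eta(1+\vartheta)$. Then (7.3) gives $\vartheta\lesssim\sqrt\eta$. Since $\eta$ is arbitrary, $\vartheta\to0$ whenever the right-hand side of (7.2) tends to zero.

*The case $d\ge5$.* Take $\pi_\ell=1$ and $\ell=(\tau|\log\varepsilon|)^{1/d}$. By Lemma 7.1, the right-hand side of (7.2) tends to zero if $\tau$ is small. Hence $\lambda|\log\varepsilon|^{2/d}\to0$. This argument is valid in every dimension, so in all cases $\lambda\to0$.

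*The case $d\le3$.* Take $\pi_\ell=\ell^{-d/2}$. Then the exponential in (7.2) is bounded. Hence $\lambda\ell^{2-d/2}\to0$ for every choice of $\ell\to\infty$ with $\varepsilon\ell\to0$. If $\theta_\varepsilon\to\infty$ along a subsequence, we could choose such an $\ell$ with $\lambda\ell^{2-d/2}\ge1$ along it. So $\theta_\varepsilon$ is bounded.

*The case $d=4$.* Take $\ell=\varepsilon^{-1/2}$ and $\pi_s=\beta s^{-2}$, where $\beta\ge1$ is a constant. Let $\mathcal S$ consist of $n=\lfloor\tau\beta^{-2}|\log\varepsilon|\rfloor$ scales. If $\tau$ is small, then $\rho\ge\varepsilon^{-1/4}$ and the right-hand side of (7.2) tends to zero.

The constant $K$ is deterministic and $EN_\ell^2\lesssim1$, so $|K|\lesssim\ell^{-2}+\lambda^2$. The second bound in (7.1) then gives $\mathsf E_s\lesssim\rho^{-2}+\lambda^2$. Thus (7.3) becomes

$$\lambda\beta n\lesssim\eta+n\sqrt\beta\,(\lambda+\rho^{-1})+n\beta\,(\lambda^2+\rho^{-2}).$$

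Fix $\beta$ so large that the term $n\sqrt\beta\,\lambda$ is absorbed by the left-hand side. The term $n\beta\lambda^2$ is absorbed as well, because $\lambda\to0$. What remains is $\lambda\beta n\lesssim\eta+o(1)$. Since $\eta$ is arbitrary, $\lambda|\log\varepsilon|\to0$. $\square$
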